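\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\sLa}{\mathsf{\Lambda}}
\newcommand{\Wg}{W_a^{\Lambda_0}}
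\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tbb}{{\tiny $\bullet$}}

\begin{document}

\title{Based loops and positively multiplicative graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilhot, Lecouvey and Tarrago attached a weighted graph $\Ga_\ga$ to each level $0$ weight $\ga$ of an untwisted affine Lie algebra, and proved that it is positively multiplicative. We give a short proof, uniform in the type and in $\ga$. The arrows of $\Ga_\ga$ define a representation of the affine nilCoxeter algebra, and the positive basis is made of matrices by which Schubert classes of the based loop group act. These matrices are shown to be nonnegative by degenerating a Schubert variety. We assume no positivity theorem, Pieri rule or factorisation formula for the homology of the affine Grassmannian, and we use no quantum cohomology.
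\end{abstract}

\maketitle

\section{Introduction}

A weighted graph is positively multiplicative when its vertices index a basis of a commutative algebra, containing $1$ and with nonnegative structure constants, in which the adjacency matrix represents the multiplication by an element. This property gives access to the positive harmonic functions on an associated infinite graph \cite{GLT1}. In \cite{GLT}, Guilhot, Lecouvey and Tarrago define a graph $\Ga_\ga$ on the Weyl group orbit of any level $0$ weight $\ga$ of an untwisted affine Lie algebra. Their main result \cite[Theorems 6.1 and 6.2]{GLT} says that
\begin{itemize}
\item[\tbb] the graph $\Ga_\ga$ is positively multiplicative;
\item[\tbb] up to transposition and inversion of the variables, its adjacency matrix represents the multiplication by the class $\xi_{s_0}$ in an algebra $\sLa_J$ built from the homology ring $\sLa$ of the affine Grassmannian.
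\end{itemize}
The goal of this paper is to give a simpler proof of both assertions (Theorems \ref{main} and \ref{compare}).

\medskip

The proof in \cite{GLT} takes four results on $\sLa$ from the literature: the positivity of its structure constants, the Pieri rule for $\xi_{s_0}$, Pieri rules for a set of generators, and a factorisation formula for translations. It then constructs $\sLa_J$, establishes a second factorisation formula for ``pseudo-translations'' in a strip of alcoves, and compares wall crossings in this strip with the arrows of $\Ga_\ga$. Another route goes through the formula of Lam and Shimozono for the quantum product by the class of the highest root \cite[Proposition 11.2]{LS2}. Both rest on Peterson's comparison of $\sLa$ with quantum cohomology \cite{Pet,LS2,Chow}, since the usual proof of positivity in $\sLa$ identifies its structure constants with Gromov--Witten invariants (see \cite{Lam}).

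\medskip

We start from the graph instead. Splitting its adjacency matrix according to the types of the arrows gives a representation of the affine nilCoxeter algebra $\bA$ by nonnegative matrices. The inclusion of the based loop group in the affine flag variety gives a morphism $j:\sLa\to\bA$. Together they produce commuting matrices, one of which is the adjacency matrix. A path from a base vertex $o$ to a vertex $\la$ singles out one of these matrices which, up to a monomial, sends $o$ to $\la$. This is the basis element attached to $\la$. The stabiliser of $\ga$ causes no extra work, and the factorisation formulas come out as consequences.

Three properties of $j$ are needed, and we prove them from the Bruhat decomposition, the description of the affine Grassmannian by based loops, and two general facts on algebraic cycles. The essential one is positivity. A loop $g$ is made into a based loop by forming $g\,g(1)^{-1}$. We replace $g(1)$ by $g(\tau)$ and let $\tau$ tend to $0$, and the image of a Schubert variety becomes an effective algebraic cycle. This replaces the whole passage through equivariant homology and Gromov--Witten theory. Some geometry is to be expected here: by \cite{LS2}, the structure constants in question include those of the cohomology of finite flag varieties, for which no positive rule is known.

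\medskip

Several ingredients have earlier sources. The morphism $j$, its description by the action of based loops, and Proposition \ref{morphism} are due to Peterson \cite{Pet}; see \cite{Lam}. The formula of Proposition \ref{degreeone} is due to Lam and Shimozono \cite{LS1}, \cite[Proposition 11.1]{LS2}. The statement of Proposition \ref{positive} is known through quantum cohomology \cite{Lam,LS2}, and Anderson \cite{And} proved its back stable analogue in type $A$ directly, by a different method. The family used in our proof is Gaitsgory's \cite{Gai}, a relative of the Beilinson--Drinfeld Grassmannian; we have not seen it applied to this question. Postnikov \cite{Pos} realised the quantum multiplication of ordinary Grassmannians by nilCoxeter operators, and \cite{CM} relates this to Peterson's theory. Level $0$ actions like that of Lemma \ref{rep} appear in \cite{Pet,HST}. Lemma \ref{connected} is also known; see \cite{HST} and \cite[Lemma 6.12]{LNSSS}.

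\medskip

Section 2 contains a criterion for positive multiplicativity and Section 3 fixes the notation. In Section 4 we define $\Ga_\ga$ and its representation of $\bA$. Section 5 establishes the three properties of $j$. The main theorems are proved in Section 6.

\section{Multiplicative graphs}

Let $R$ be a ring of Laurent polynomials over $\Q$, and let $R_+$ be the set of its elements with nonnegative coefficients. Let $\Ga$ be a finite oriented graph with vertex set $V$ and weights in $R_+$, and let $M$ be the free $R$-module with basis $(v_\la)_{\la\in V}$. The adjacency matrix $A_\Ga\in\End_R(M)$ has as its $(\mu,\la)$ entry the total weight of the arrows from $\la$ to $\mu$.

\begin{definition}[\cite{GLT1,GLT}]
The graph $\Ga$ is \emph{positively multiplicative} at $o\in V$ if $A_\Ga$ belongs to a commutative algebra of $V\times V$ matrices having a basis $(\bb_\la)_{\la\in V}$ such that $\bb_o=1$, the structure constants lie in $R_+$, and the multiplication by $A_\Ga$ has matrix $A_\Ga$.
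\end{definition}

The definition allows scalars in the fraction field of $R$. Our algebras will be defined over $R$.

\begin{lemma}\label{criterion}
Let $C\subset\End_R(M)$ be a commutative $R$-subalgebra containing $A_\Ga$. Assume that for each $\la\in V$ there is a matrix $\bb_\la\in C$ with entries in $R_+$ such that $\bb_\la v_o=v_\la$. Then $f\mapsto fv_o$ is a bijection $C\to M$, and $\Ga$ is positively multiplicative at $o$ with algebra $C$ and basis $(\bb_\la)$.
\end{lemma}

\begin{proof}
The map is $C$-linear and surjective. If $fv_o=0$, then $fv_\la=\bb_\la fv_o=0$ for all $\la$, so $f=0$. Hence $(\bb_\la)$ is a basis of $C$, we have $\bb_o=1$, and the multiplication by any $f\in C$ has matrix $f$ in this basis. Apply this to $f=A_\Ga$ and to $f=\bb_\la$.
\end{proof}

\section{Affine Weyl group and nilCoxeter algebra}

Let $\Phi$ be the finite root system underlying an untwisted affine Lie algebra, with simple roots $\al_1,\dots,\al_n$, highest root $\theta$, Weyl group $W$, weight lattice $P$ and coroot lattice $Q^\vee$. We fix an invariant inner product and write $\al^\vee=2\al/(\al,\al)$. Let $I=\{0,\dots,n\}$ and $I^\ast=I\setminus\{0\}$. We work modulo the imaginary root $\delta$, so we put $\al_0=-\theta$. The positive integers $a_i,a_i^\vee$ are determined by
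\begin{equation}\label{marks}
a_0=a_0^\vee=1,\qquad \sum_{i\in I}a_i\al_i=0,\qquad \sum_{i\in I}a_i^\vee\al_i^\vee=0 .
\end{equation}
We set $c_i=a_i/a_i^\vee=(\theta,\theta)/(\al_i,\al_i)$.

The affine Weyl group $W_a=W\ltimes Q^\vee$, in which $ut_\beta u^{-1}=t_{u\beta}$, has Coxeter generators $s_1,\dots,s_n$ and $s_0=s_\theta t_{\theta^\vee}$. It acts on weights and roots through its quotient $W$. As in \cite[\S3.2]{GLT}, we also identify $ut_\beta$ with the alcove $u^{-1}(A_0)+\beta$, where $A_0$ is the fundamental alcove. An element $w$ is \emph{Grassmannian} if $ws_i>w$ for all $i\in I^\ast$, or equivalently if its alcove lies in the dominant chamber. We write $\Wg$ for the set of these elements.

For a reduced expression $w=s_{i_l}\cdots s_{i_1}$, consider the multiset of roots
\[
N(w)=\{s_{i_1}\cdots s_{i_{k-1}}(\al_{i_k})\mid 1\le k\le l\}.
\]
It is the inversion set of $w$ read modulo $\delta$: each hyperplane separating $A_0$ from $w$ contributes its normal root pointing towards $A_0$. So $N(w)$ depends only on $w$, and so does
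\[
c_w=c_{i_1}\cdots c_{i_l}=\prod_{\al\in N(w)}\frac{(\theta,\theta)}{(\al,\al)} .
\]

The \emph{nilCoxeter algebra} $\bA$ is the $\Q$-algebra with generators $T_i$, $i\in I$, subject to $T_i^2=0$ and the braid relations of $W_a$. It has a basis $(T_w)_{w\in W_a}$. A product $T_{i_l}\cdots T_{i_1}$ equals $T_w$ if $s_{i_l}\cdots s_{i_1}$ is a reduced expression of $w$, and is $0$ if this word is not reduced.

\section{The graphs $\Ga_\ga$}

The graph of a level $0$ weight depends only on its $W$-orbit modulo $\delta$, so we take $\ga\in P$ dominant. Its stabiliser is $W_J$, where $J=\{i\in I^\ast\mid(\ga,\al_i)=0\}$. Let $Q_J^\vee$ be the lattice spanned by the $\al_i^\vee$, $i\in J$, and let $R=\Q[Q^\vee/Q_J^\vee]$. We write $\sz^\beta\in R$ for the monomial given by the class of $\beta\in Q^\vee$. It is unchanged when $W_J$ acts on $\beta$.

\begin{definition}
Let $\eps\in\{+,-\}$. The graph $\Ga_\ga^\eps$ has vertex set $W\ga$. For $\la=u\ga$ with $u\in W$, and for each $i\in I$ such that $\eps(\la,\al_i)>0$, it has an arrow $\la\to s_i\la$ of type $i$, whose weight is
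\begin{itemize}
\item[\tbb] $a_i$ if $i\in I^\ast$;
\item[\tbb] $\sz^{u^{-1}\theta^\vee}$ if $i=0$.
\end{itemize}
We set $\Ga_\ga=\Ga_\ga^+$.
\end{definition}

This is the graph of \cite[\S4.2]{GLT}, whose vertices are labelled by the set $W^J$ of minimal representatives of $W/W_J$. Indeed $s_0u=s_\theta u\,t_{u^{-1}\theta^\vee}$, and for $u\in W^J$ and $\al\in\Phi^+$ the minimal representative of $s_\al uW_J$ is longer than, equal to or shorter than $u$ according as $(u\ga,\al)$ is positive, zero or negative. The adjacency matrix of $\Ga_\ga^-$ is ${}^t\overline{A_{\Ga_\ga}}$, where $\overline{\sz^\beta}=\sz^{-\beta}$.

We fix $\eps$. The group $W_a$ acts $R$-linearly on $M=\bigoplus_{\la\in W\ga}Rv_\la$ by
\[
uv_\la=v_{u\la},\qquad t_\beta v_{u\ga}=\sz^{u^{-1}\beta}v_{u\ga}\qquad(u\in W,\ \beta\in Q^\vee).
\]

\begin{lemma}\label{rep}
There is a representation $\varphi:\bA\to\End_R(M)$ given by
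\[
\varphi(T_w)v_\la=\begin{cases}c_w\,wv_\la&\text{if $\eps(\la,\al)>0$ for all $\al\in N(w)$,}\\0&\text{otherwise.}\end{cases}
\]
The matrices $\varphi(T_w)$ have entries in $R_+$, and $A_{\Ga_\ga^\eps}=\varphi\big(\sum_{i\in I}a_i^\vee T_i\big)$.
\end{lemma}

\begin{proof}
Define $\varphi(T_i)$ by the formula, with $N(s_i)=\{\al_i\}$. Its square is $0$ because $(s_i\la,\al_i)=-(\la,\al_i)$. For a reduced expression $w=s_{i_l}\cdots s_{i_1}$, the vector $\varphi(T_{i_l})\cdots\varphi(T_{i_1})v_\la$ equals $c_w\,wv_\la$ if $\eps(s_{i_{k-1}}\cdots s_{i_1}\la,\al_{i_k})>0$ for all $k$, and is $0$ otherwise. This is the stated formula. It depends only on $w$, so the braid relations hold. The last assertions follow from the definitions and from $a_i^\vee c_i=a_i$.
\end{proof}

\begin{lemma}\label{connected}
The graph $\Ga_\ga^\eps$ is strongly connected.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices reachable from a given vertex. By \eqref{marks},
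\[
\sum_{(\la,i)\in U\times I}\eps\,a_i^\vee(\la,\al_i^\vee)=0 .
\]
If the term indexed by $(\la,i)$ is positive, then $s_i\la\in U$ and the term indexed by $(s_i\la,i)$ is its opposite. After these pairs are cancelled, the remaining terms are nonpositive, hence zero, and for them $s_i\la=\la$. So $U$ is stable under every $s_i$, and $U=W\ga$.
\end{proof}

\section{Homology ring of the based loop group}

\subsection{Loop groups and cycles}
Let $G$ be the simply connected complex simple group with root system $\Phi$, let $B$ be its standard Borel subgroup and $K$ its standard maximal compact subgroup. Set
\begin{gather*}
\cG=G(\CC[t,t^{-1}]),\qquad \cP=G(\CC[t]),\qquad \cB=\{p\in\cP\mid p(0)\in B\},\\
\Omega=\{\om\in\cG\mid \om(S^1)\subset K,\ \om(1)=1\},
\end{gather*}
and let $\cP_i=\cB\cup\cB s_i\cB$ for $i\in I$. The quotients $\Fl=\cG/\cB$, $\Gr=\cG/\cP$ and $\cG/\cP_i$ are increasing unions of projective varieties. Let $\pi:\Fl\to\Gr$ and $\pi_i:\Fl\to\cG/\cP_i$ be the projections. All spaces carry the limit of the analytic topologies, and $H_*$ is singular homology over $\Q$. We use the following classical facts.

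\begin{enumerate}
\item[(F1)] \emph{Bruhat decomposition} \cite[Chapters 7 and 13]{Kum}. The $\cB$-orbits in $\Fl$ are affine spaces of dimension $\ell(w)$, indexed by $w\in W_a$. Their closures $X_w$ form a directed family, $\cB$ acts on each of them through a connected solvable linear algebraic group, and the classes $[X_w]$ form a basis of $H_*(\Fl)$. The map $\pi$ (resp.\ $\pi_i$) is birational from $X_w$ onto its image if $w\in\Wg$ (resp.\ $ws_i>w$), and lowers the dimension otherwise. The classes $[\pi(X_w)]$, $w\in\Wg$, form a basis of $H_*(\Gr)$.

\item[(F2)] \emph{Local triviality} (ibid.). The map $\cG\to\Gr$ has regular sections locally for the Zariski topology. The map $\pi_i$ is a $\bP^1$-bundle, and $\pi_i^{-1}\pi_i(X_w)=X_{ws_i}$ if $ws_i>w$. Its fibre $X_{s_i}$ is the flag variety of the root subgroup $SL_2\subset\cG$ attached to $i$, whose coroot is $\al_i^\vee$.

\item[(F3)] \emph{Based loops} \cite[\S8.6]{PS}, \cite{Mit}. The map $\om\mapsto\om\cP$ is a homeomorphism $\Omega\to\Gr$, and the inclusion of $\Omega$ in the group of all continuous based loops in $K$ is a homotopy equivalence.

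\item[(F4)] \emph{Fibres are homologous} \cite[Chapter 19]{Ful}. If $Z$ is an irreducible variety and $f:Z\to\CC$ is a proper nonconstant morphism, the fibres of $f$, counted with multiplicities, all have the same class in $H_*(Z)$. This class is the cap product of the fundamental class of $Z$ with the pull-back of the orientation class in $H^2_c(\CC)$.

\item[(F5)] \emph{Solvable groups} \cite{Hir}; see also \cite{FMSS}. If a connected solvable linear algebraic group acts on a projective variety, every effective cycle is homologous to an effective cycle with stable components. This is Borel's fixed point theorem applied to the Chow variety.
\end{enumerate}

The product of $\Omega$ makes $\sLa=H_*(\Omega)=H_*(\Gr)$ an algebra. It is commutative by (F3), since it lives in even degrees and the pointwise product of based loops in a group is homotopy commutative. We denote its Schubert basis by $\zeta_w=[\pi(X_w)]$, $w\in\Wg$.

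\subsection{The morphism $j$}
We identify the vector spaces $H_*(\Fl)$ and $\bA$ by $[X_w]=T_w$. The continuous map $\iota:\Omega\to\Fl$, $\om\mapsto\om\cB$, then induces a linear map $j=\iota_*:\sLa\to\bA$.

\begin{proposition}\label{morphism}
The map $j$ is a morphism of algebras. For $w\in\Wg$, the difference $j(\zeta_w)-T_w$ is a linear combination of the $T_x$ with $x\notin\Wg$.
\end{proposition}

\begin{proof}
The second assertion follows from (F1), since $\pi\iota$ is the identification $\Omega=\Gr$.

Let $\pi_i^!:H_k(\cG/\cP_i)\to H_{k+2}(\Fl)$ be the Gysin map of the oriented sphere bundle $\pi_i$. It sends the class of a subvariety to the class of its preimage. By (F1) and (F2), $\pi_i^!\pi_{i*}$ is therefore the right multiplication by $T_i$. The action $m:\Omega\times\Fl\to\Fl$ is a map of oriented sphere bundles from $\mathrm{id}\times\pi_i$ to $\pi_i$. By naturality of the Gysin map, for $\zeta\in\sLa$ the operator $a\mapsto m_*(\zeta\times a)$ commutes with all the $\pi_i^!\pi_{i*}$, so it is right $\bA$-linear. It sends $1$ to $j(\zeta)$, hence $m_*(\zeta\times a)=j(\zeta)a$. As $\iota(\om\om')=\om\,\iota(\om')$, we get $j(\zeta\zeta')=m_*(\zeta\times j(\zeta'))=j(\zeta)j(\zeta')$. Clearly $j(1)=1$.
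\end{proof}

\begin{proposition}\label{degreeone}
We have $j(\zeta_{s_0})=\sum_{i\in I}a_i^\vee T_i$.
\end{proposition}

\begin{proof}
For degree reasons $j(\zeta_{s_0})=\sum_{i\in I} m_iT_i$, and $m_0=1$ by Proposition \ref{morphism}. A weight $\mu\in P$ gives a character of $\cB$ by evaluation at $t=0$. By (F2), the line bundle $\cG\times_\cB\CC_{-\mu}$ has degree $(\mu,\al_i^\vee)$ on $X_{s_i}$ for every $i\in I$. Its pull-back by $\iota$ has the nowhere vanishing section $\om\mapsto[\om,1]$, so its first Chern class vanishes on $j(\zeta_{s_0})$. This holds for all $\mu$, so $\sum m_i\al_i^\vee=0$, and $m_i=a_i^\vee$ by \eqref{marks}.
\end{proof}

\subsection{Positivity}

\begin{proposition}\label{positive}
For all $w\in\Wg$, the coefficients of $j(\zeta_w)$ in the basis $(T_x)_{x\in W_a}$ are nonnegative.
\end{proposition}

\begin{proof}
By (F1) and (F5), it is enough to represent $j(\zeta_w)$ by an effective algebraic cycle in $\Fl$. Let $S=\pi(X_w)$ and let $\widetilde S$ be its preimage in $\cG$. Let $E$ be the quotient of $\widetilde S\times\CC\times G/B$ by the relations
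\[
[gp,\tau,y]=[g,\tau,p(\tau)y]\qquad(p\in\cP).
\]
Two local regular sections of $\widetilde S\to S$ differ by a regular map $x\mapsto p_x$ with values in $\cP$, and $p_x(\tau)$ is regular in $(x,\tau)$, including at $\tau=0$. By (F2), $E$ is thus an algebraic $G/B$-bundle over $S\times\CC$. In particular $\tau:E\to\CC$ is proper.

By (F3), $\Omega$ provides a continuous global section of $\widetilde S\to S$, which trivialises $E$ topologically. We therefore have a continuous map
\[
r:E\to\Fl,\qquad r[\om,\tau,hB]=\om h\cB\qquad(\om\in\Omega\cap\widetilde S,\ h\in G).
\]
For $p\in\cP$ and $h\in G$ we have $ph\cB=p(0)h\cB$. Hence $r[g,0,hB]=gh\cB$ for \emph{every} $g\in\widetilde S$, and the restriction of $r$ to the fibre $\tau=0$ is algebraic.

Over $S\times\CC^\ast$, the bundle $E$ has the regular section
\[
\sigma(g\cP,\tau)=[g,\tau,g(\tau)^{-1}B],
\]
which does not depend on the representative $g$. Let $Z$ be the Zariski closure of its image in $E$. It is irreducible and proper over $\CC$. Let $Z_0$ and $Z_1$ be its fibres over $0$ and $1$, regarded as effective cycles. Over $\CC^\ast$ the variety $Z$ is isomorphic to $S\times\CC^\ast$, so $Z_1$ is $\sigma(S\times\{1\})$ with multiplicity one. For $\om\in\Omega\cap\widetilde S$ we have $\om(1)=1$, so $r\sigma(\om\cP,1)=\om\cB=\iota(\om)$. By (F4),
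\[
j(\zeta_w)=r_*[Z_1]=r_*[Z_0].
\]
Since $r$ is algebraic on the fibre $\tau=0$, the right-hand side is the class of an effective cycle.
\end{proof}

\begin{example}
Let $G=SL_2$ and $w=s_0$, so that $S\simeq\bP^1$. The open cell of $S$ consists of the points $g_x\cP$ with $g_x=\left(\begin{smallmatrix}0&t^{-1}\\-t&x\end{smallmatrix}\right)$, and $g_x(\tau)^{-1}B$ is the point $[x:\tau]$ of $G/B=\bP^1$. The surface $Z$ is the blow-up of $S\times\CC$ at $x=\tau=0$. The two components of $Z_0$ map to $X_{s_0}$ and to a fibre of $\pi$, and we recover $j(\zeta_{s_0})=T_0+T_1$.
\end{example}

\section{Proof of the main theorems}

\subsection{The positive basis}
Let $\psi=\varphi\circ j:\sLa\to\End_R(M)$ and let $\sLa_\ga^\eps$ be the $R$-span of its image. Let $o\in W\ga$ be the antidominant weight if $\eps=+$, and let $o=\ga$ if $\eps=-$.

\begin{theorem}\label{main}
For every level $0$ weight $\ga$ and each sign $\eps$, the graph $\Ga_\ga^\eps$ is positively multiplicative at $o$, with algebra $\sLa_\ga^\eps$, and its adjacency matrix is $\psi(\zeta_{s_0})$. In particular $\Ga_\ga$ is positively multiplicative.
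\end{theorem}

\begin{proof}
Since $\psi$ is a morphism, $\sLa_\ga^\eps$ is a commutative algebra. By Lemma \ref{rep} and Proposition \ref{degreeone}, it contains $\psi(\zeta_{s_0})=A_{\Ga_\ga^\eps}$. The choice of $o$ gives $\varphi(T_i)v_o=0$ for $i\in I^\ast$, so $\varphi(T_x)v_o=0$ for all $x\notin\Wg$. Proposition \ref{morphism} then yields
\begin{equation}\label{eval}
\psi(\zeta_w)v_o=\varphi(T_w)v_o\qquad(w\in\Wg).
\end{equation}
Let $\la$ be a vertex. By Lemma \ref{connected} there is a path from $o$ to $\la$, say with arrows of types $i_1,\dots,i_l$. Then $\varphi(T_{i_l}\cdots T_{i_1})v_o=c\,\sz^\beta v_\la$ for some $c>0$ and $\beta\in Q^\vee$. This vector is not zero, so $T_{i_l}\cdots T_{i_1}=T_w$ with $w\in\Wg$. Set
\[
\bb_\la=c^{-1}\sz^{-\beta}\psi(\zeta_w).
\]
We have $\bb_\la v_o=v_\la$ by \eqref{eval}, and the entries of $\bb_\la$ lie in $R_+$ by Lemma \ref{rep} and Proposition \ref{positive}. Lemma \ref{criterion} completes the proof.
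\end{proof}

\begin{example}
Let $\ga$ be the second fundamental weight in type $\tilde A_3$, and let $\sz=\sz^{\al_2^\vee}$. The vertices of $\Ga_\ga$ are the two-element subsets of $\{1,2,3,4\}$, and $o=34$. An arrow of type $i\ne0$ replaces $i$ by $i+1$, and an arrow of type $0$ replaces $4$ by $1$ and has weight $\sz^{-1}$. The path $34\to13\to23$ gives $\bb_{13}=\sz A_{\Ga_\ga}$ and $\bb_{23}=\sz\,\psi(\zeta_{s_1s_0})$. By \cite{Lam},
\[
j(\zeta_{s_1s_0})=T_1T_0+T_2T_1+T_3T_2+T_0T_3+T_0T_2+T_1T_3 .
\]
Applying $\bb_{23}$ to $v_{23}$ and to $v_{14}$, we find $\bb_{23}^2=\bb_{12}$ and $\bb_{23}\bb_{14}=\sz$.
\end{example}

\subsection{The algebra $\sLa_J$}
It remains to recognise the algebra of \cite{GLT}. We take $\eps=-$ and set $\xi_w=c_w^{-1}\zeta_w$, so that $\xi_{s_0}=\zeta_{s_0}$. This rescaling is trivial in simply laced types. In general it gives the normalisation of \cite{GLT}, where the Pieri rule has the coefficients $a_i$ rather than $a_i^\vee$. Let $\Phi_J^+$ be the set of positive roots of $W_J$, and put
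\[
\cC_J=\{x\mid (x,\al)>0\ \text{for all }\al\in\Phi_J^+\},\qquad
\cA_J=\{x\mid 0<(x,\al)<1\ \text{for all }\al\in\Phi_J^+\}.
\]
If $w\in\Wg$, all the roots in $N(w)$ are negative. One of them is orthogonal to $\ga$ exactly when the alcove $w$ is not in $\cA_J$. So \eqref{eval} reads
\begin{equation}\label{strip}
\psi(\xi_w)v_\ga=\begin{cases}wv_\ga&\text{if }w\subset\cA_J,\\0&\text{otherwise.}\end{cases}
\end{equation}

Consider first the sum $\rho$ of the fundamental weights, for which $J=\emptyset$. The vectors $wv_\rho$, $w\in W_a$, form a $\Q$-basis of $M$, so $\psi$ embeds $\sLa$ in $\sLa_\rho^-$. We extend the notation by letting $\xi_w$, for any $w\in W_a$, be the element of $\sLa_\rho^-$ that sends $v_\rho$ to $wv_\rho$. These elements form a $\Q$-basis, and
\[
\xi_{t_\beta}=\sz^\beta,\qquad \xi_{wt_\beta}=\xi_w\xi_{t_\beta}\qquad(w\in W_a,\ \beta\in Q^\vee).
\]
Thus $\sLa_\rho^-$ is the localisation of $\sLa$ at the dominant translations, denoted by $\sLa_a$ in \cite[\S5.3]{GLT}.

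For general $J$, the algebra $\sLa_J$ of \cite[\S5.5]{GLT} is the span in $\sLa_a$ of the $\xi_w$ with $w\subset\cC_J$, modulo the span of those among them with $w\not\subset\cA_J$. It has the $\Q$-basis $(\tilde\xi_w)_{w\subset\cA_J}$, where the tilde denotes the image in the quotient. The region $\cA_J$ is a fundamental domain for the reflection group $\widetilde W_J=W_J\ltimes Q_J^\vee$, so its alcoves, which include $W^J$, represent the cosets in $W_a/\widetilde W_J$. The $R$-module structure of $\sLa_J$ is given by $\sz^\beta\tilde\xi_u=\tilde\xi_w$, where $u\in W^J$ and $w\subset\cA_J$ represents $ut_\beta\widetilde W_J$.

\begin{theorem}\label{compare}
The product of $\sLa_a$ induces an $R$-algebra structure on $\sLa_J$, and $\psi$ induces an isomorphism $\sLa_J\to\sLa_\ga^-$ sending $\tilde\xi_u$ to $\bb_{u\ga}$ for $u\in W^J$. Consequently, the multiplication by $\tilde\xi_{s_0}$ has matrix ${}^t\overline{A_{\Ga_\ga}}$ in the basis $(\tilde\xi_u)_{u\in W^J}$.
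\end{theorem}

\begin{proof}
Choose $\kappa\in Q^\vee$ with $(\kappa,\al_i)=0$ for $i\in J$ and $(\kappa,\al_i)>0$ for $i\in I^\ast\setminus J$. Translation by $\kappa$ preserves $\cC_J$ and $\cA_J$, and an alcove lies in $\cC_J$ if and only if its translate by a large multiple of $\kappa$ is Grassmannian. So the $\xi_w$ with $w\subset\cC_J$ span the subalgebra $\sLa[\xi_{t_\kappa}^{-1}]$. By \eqref{strip}, $\psi(\xi_{t_\kappa})=\sz^\kappa$ is invertible. Hence $\psi$ extends to this subalgebra, and \eqref{strip} holds for all $w\subset\cC_J$.

The stabiliser of $v_\ga$ in $W_a$ is $\widetilde W_J$, so the vectors $wv_\ga$ with $w\subset\cA_J$ run once through the $\Q$-basis $(\sz^\beta v_\la)$ of $M$. By \eqref{strip} and Lemma \ref{criterion}, the extended morphism maps onto $\sLa_\ga^-$, and its kernel is spanned by the $\xi_w$ with $w\subset\cC_J$ and $w\not\subset\cA_J$. If $w\subset\cA_J$ represents $ut_\beta\widetilde W_J$, it sends $\xi_w$ to $\sz^\beta\bb_{u\ga}$. This gives the isomorphism, and the last assertion is Theorem \ref{main} for $\eps=-$.
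\end{proof}

\end{document}
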